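# Proven bounds on the gravitational-wave signatures of heavy new physics in the electroweak sector

Claude

*Autonomous unpublished manuscript*

## Abstract

A nearly universal relation between the mean bubble separation $R$ and the strength parameter $\alpha$ of the electroweak phase transition has been observed numerically in three models of heavy new physics. We prove bounds on this relation for infinite-dimensional classes of Higgs potentials. The main tool is a maximum principle for the critical bubble. The bounds require neither a thin wall nor a high-temperature expansion.

There are three consequences. First, the Higgs mass, the vacuum expectation value and the Standard-Model entropy fix an explicit upper limit on $RH$ at given $\alpha\lesssim0.16$. Second, if the sextic coupling varies by a bounded factor, then $RH/\alpha^2$ is bounded from both sides for weak transitions. This derives the observed law $RH\simeq10\,\alpha^2$, including the size of its coefficient. Third, a high new-physics scale alone does not imply that law, and we identify operators that violate it.

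## 1 Introduction

A first-order electroweak phase transition would leave a gravitational-wave (GW) background in the frequency range of space-based detectors [2]. In the Standard Model (SM) the transition is a crossover, but heavy new physics can change its order by deforming the Higgs potential [3]. The signal is controlled mainly by the strength parameter $\alpha$ and by the inverse duration $\tilde\beta=\beta/H$, or equivalently the mean bubble separation $R$.

These parameters are correlated. Eichhorn, Lumma, Pawlowski, Reichert and Yamada [1] evolved a polynomial, a logarithmic and an exponential deformation with the functional renormalization group. All three gave nearly the same curve $RH(\alpha)$, with $RH\simeq10\,\alpha^2$ at small $\alpha$. Their thin-wall analysis gave the exponent $5/4$ instead. They left open the origin of the curve, the value of its exponent, and the question of which potentials escape it.

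Ellis, Lewicki and No [4] obtained $\tilde\beta\propto\alpha^{-2}$ from a thin-wall estimate with an undetermined constant, and saw approximate lower limits on $\tilde\beta$ in parameter scans. More recent work scans effective field theories [5, 6] or approximates the bounce action for polynomial potentials [7, 8]. Rigorous bounds for general potentials are known for the action itself [9–11]. These do not directly control $\tilde\beta$, which is a derivative of the action. We know of no earlier published bound on $\tilde\beta(\alpha)$ for a function class of Higgs potentials.

In this paper we supply such bounds. They take the form

$$
RH\le\frac{(8\pi)^{1/3}v_w}{s\,[B_\nu(\alpha)-1]}\,,
\qquad
A_-\,\alpha^2\le RH\le A_+\,\alpha^2\quad(\alpha\to0),
\tag{1.1}
$$

where $s=S_3/T$, $v_w$ is the wall speed, and $B_\nu$ and $A_\pm$ are explicit. The first bound follows from a single convexity property, which all three deformations of [1] share. The second holds for potentials that are smooth in $\phi^2$, in a sense specified below.

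Section 2 defines the classes of potentials, and Section 3 reviews the facts about the bounce that we need. Section 4 contains the results and compares them with the data of [1]. We conclude in Section 5. The proofs are given in the appendices.

## 2 Higher-order contributions and classes of Higgs potentials

As in [1], we consider one canonically normalized field with effective potential $V(\phi,T)$ and $V(0,T)=0$. At the temperature of interest, $V$ is $C^2$ on $[0,v]$ and smooth on $(0,v]$, where $v=246$ GeV. The origin is metastable, $V'(0)=0<V''(0)$. There is a minimum at $\phi_*\le v$ with $V(\phi_*)=-\Delta V<0$. We write

$$
V=W(\phi^2),\qquad m_*^2=V''(\phi_*),\qquad \lambda_*=\frac{m_*^2}{\phi_*^2},\qquad \xi_*=\frac{\phi_*}{T}.
$$

Heavy particles are absent from the plasma, so the temperature dependence of $V$ comes from the SM. We use only two consequences of this:

$$
\partial_TV\ge T^3\,\ell(\phi/T),\qquad m_v^2\equiv4v^2W''(v^2)\le m_H^2 .
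\tag{2.1}
$$

Here $T^3\ell$ is the entropy density that the plasma loses when its particles become massive. The proofs allow any continuous, strictly increasing $\ell$ such that $\ell(\xi)/\xi^2$ is non-increasing, with a finite limit $c$ at $\xi=0$. Appendix A verifies these properties and (2.1) for the full one-loop thermal functions. For numerical values we use the top, $W$ and $Z$ contributions, which give $c=0.335$.

We distinguish three classes of potentials:

- **Class $\mathcal C_1$.** The third derivative of $V/\phi^2$ with respect to $\phi$ is non-negative on $(0,v]$. This class contains the deformations $\phi^6$, $\phi^4\ln\phi^2$ and $\phi^4e^{-2M_{\rm NP}^2/\phi^2}$ of [1], with positive coefficients. It also contains all positive higher powers of $\phi$, thermal cubic terms, and loops of bosons with squared masses $M^2+g^2\phi^2$.
- **Class $\mathcal C_2$.** The third derivative of $V/\phi^2$ with respect to $\phi^2$ is non-negative on $(0,v]$. This class contains all positive towers of operators $\phi^{2j}$, the exponential deformation, and fermion loops.
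- **Pinched potentials.** Here $W\in C^3[0,v^2]$ and $0<\kappa_-\le W'''/6\le\kappa_+$. We set $\varrho=\kappa_+/\kappa_-$. A $\phi^6$ operator has $\varrho=1$. The vacuum loop of a heavy boson has $\varrho=1+g^2v^2/M^2$.

Each class is closed under sums and under adding quadratic and quartic terms of either sign. The conditions are imposed on the final effective potential, however it was computed.

## 3 Review: Gravitational-wave parameters from the bounce

### 3.1 Bounce and Euclidean action

The bounce is a solution of

$$
\phi''+\frac2r\phi'=V'(\phi),\qquad\phi'(0)=0,\qquad\phi(\infty)=0 ,
\tag{3.1}
$$

with $0<\phi<\phi_*$ and $\phi'<0$ for $r>0$. At large $r$ it decays exponentially, with $(\phi'/\phi)^2\to V''(0)$. Integrals without a measure are over $\mathbb R^3$. Stationarity of the action $S_3$ under rescalings of $r$ and of $\phi$ gives

$$
\int\phi'^2=3S_3,\qquad\int V=-\tfrac12S_3,\qquad\int\phi V'=-3S_3 .
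\tag{3.2}
$$

The bounce of least action has a variational characterization [12, 13]. For every trial profile $0\le\psi\le\phi_*$ in $H^1(\mathbb R^3)$,

$$
-\int V(\psi)\le\frac{1}{54\,S_3^2}\Big(\int|\nabla\psi|^2\Big)^3 .
\tag{3.3}
$$

Results 1 and 2 below hold for every bounce. Whenever (3.3) is used, we mean the bounce of least action.

The Euclidean energy $E=\frac12\phi'^2-V$ is minus the tunneling potential of Espinosa [11]. Equations (3.1) and (3.2) imply

$$
\frac{dE}{dr}=-\frac2r\phi'^2,\qquad E>0,\qquad\int E=2S_3 .
\tag{3.4}
$$

### 3.2 Strength and duration

With $a=\pi^2g_*/30=35.1$ and $s=S_3/T$, the GW parameters of [1] are

$$
\alpha=\frac{\Delta V+\frac14T\partial_TV(\phi_*)}{aT^4},\qquad
\tilde\beta=T\frac{ds}{dT},\qquad
RH=\frac{(8\pi)^{1/3}v_w}{\tilde\beta}.
\tag{3.5}
$$

They are evaluated at the percolation temperature. Our inequalities concern $\alpha$ and $\tilde\beta$ and hold at any temperature. The last formula in (3.5) is the usual approximation for $\tilde\beta\gg1$ without reheating. We use it only to translate the results into statements about $RH$.

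The action is stationary at the bounce, so $dS_3/dT=\int\partial_TV$. Together with (3.4), this gives the exact sum rule

$$
B\equiv1+\frac{\tilde\beta}{s}=2\,\frac{\int T\partial_TV}{\int E}\,.
\tag{3.6}
$$

An upper bound on $E$ in terms of the local field value therefore gives a lower bound on $\tilde\beta$, without knowledge of the bubble profile.

## 4 Results: Universal bounds on the gravitational-wave parameters

### 4.1 A pointwise bound on the bounce

For $\nu=1,2$ define

$$
z=\Big(\frac{\phi}{\phi_*}\Big)^{\nu},\qquad
\hat d=\frac{\nu+2}{\nu}\,\Delta V,\qquad
k_*=\frac{m_*^2\phi_*^2}{2\nu^2}-\frac{\hat d}{\nu},
$$

and the constants

$$
(n_1,q_1)=\big(12,\tfrac56\big),\qquad(n_2,q_2)=\big(24,\tfrac{2}{\sqrt5}\big).
$$

**Result 1.** *Let $V\in\mathcal C_\nu$. Then $k_*>\hat d$, and everywhere on the bounce*

$$
E\le\frac{\phi^2}{\phi_*^2}\Big[\Delta V+\frac{2\Delta V}{\nu}(1-z)-\epsilon_*(1-z)^2\Big],\qquad
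\epsilon_*=\frac{2\hat d^{\,2}}{\nu(\nu+1)k_*-2(\nu-1)\hat d}\,.
\tag{4.1}
$$

*In particular, $n_\nu\Delta V\le\lambda_*\phi_*^4$ and*

$$
E\le\min\Big\{\Delta V,\ \frac{\phi^2}{q_\nu^2}\sqrt{\frac{\lambda_*\Delta V}{n_\nu}}\Big\}.
\tag{4.2}
$$

The proof is in Appendix B.1. The bound depends only on the position, depth and curvature of the true minimum. All other information about the barrier has dropped out.

For $\nu=1$, the polynomial in (4.1) is of the type that [11] uses as an approximation to the tunneling potential. What is new here is that, with the coefficient $\epsilon_*$, it is a one-sided bound for the whole class. The method of proof goes back to Modica's gradient estimate [14].

### 4.2 A universal envelope in the $\alpha$–$RH$ plane

Let $\xi_\alpha$ solve $\ell(\xi_\alpha)=4a\alpha$, with $\xi_\alpha=\infty$ if there is no solution. Choose any $\omega$ with $\min\{1,T\xi_\alpha/v\}\le\omega\le1$, and set

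$$
\lambda=\frac{m_H^2}{v^2}\,\frac{\omega^{2\nu-2}}{2-\omega^\nu}\,.
\tag{4.3}
$$

**Result 2.** *Let $V\in\mathcal C_\nu$ satisfy (2.1), and let $\xi_0>0$ be the unique solution of*

$$
a\alpha=\frac{\lambda\,\xi_0^4}{n_\nu}+\frac{\ell(\xi_0)}{4}\,.
\tag{4.4}
$$

*Then*

$$
1+\frac{\tilde\beta}{s}\ \ge\ B_\nu(\alpha)\equiv\frac{2n_\nu\,\ell(q_\nu\xi_0)}{\lambda\,\xi_0^4}\,.
\tag{4.5}
$$

The proof is in Appendix B.2. Wherever $B_\nu>1$, this is the first bound in (1.1). The choice $\omega=1$ is always allowed and makes $B_\nu$ a function of $\alpha$ and SM parameters only. Knowledge of the temperature tightens the bound for weak transitions.

The universality has a simple origin. The numerator of (3.6) is set by the SM plasma, and the denominator is limited by the Higgs mass.

The function $B_\nu$ decreases with $\alpha$. For $\omega=1$ it exceeds unity for $\alpha\le0.16$ in $\mathcal C_1$ and for $\alpha\le0.25$ in $\mathcal C_2$. Strong supercooling, in which $S_3/T$ passes through a minimum, requires $\tilde\beta=0$. It therefore cannot set in below these values of $\alpha$.

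### 4.3 Two-sided bounds and the power law

For pinched potentials we can also bound $\tilde\beta$ from above. Define

$$
N=\int\phi^2,\qquad\eta=\frac{\kappa_+\phi_*^4N}{S_3},\qquad\hat S=S_3\sqrt{\kappa_+},\qquad\bar c=\frac{\ell(\xi_*)}{\xi_*^2}.
$$

Let $\mathcal N\simeq18.9$ be the action of the bounce in the potential $\frac12\phi^2-\frac14\phi^4$.

**Result 3.** *For a pinched potential, $\eta_-\le\eta\le\eta_+$, where*

$$
\eta_-=2,\qquad
\eta_+=\left[\frac{8\varrho\,(19+8\varrho)}{81\,\mathcal N}\left(\frac{16\hat S}{3\sqrt3}+\frac{\pi^3}{\hat S}\right)\right]^2 .
\tag{4.6}
$$

*If the potential also lies in $\mathcal C_2$, one may take $\eta_-=16/5$. If $\partial_TV=T^3\ell(\phi/T)$, then for every $\alpha$*

$$
\eta_-\,\bar c^{\,3}\ \le\ (4a\alpha)^2\,\kappa_+T^2\,B\ \le\ \eta_+\,c^3\Big(1+\frac{2\eta_+}{B}\Big)^2 .
\tag{4.7}
$$

*The scale $\kappa_+$ is fixed by the Higgs mass through*

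$$
\frac{m_v^2}{24v^4}\le\kappa_+\le\frac{\varrho\,m_v^2}{24v^4\,\big(1-2\phi_*^2/3v^2\big)}\,.
\tag{4.8}
$$

The proof is in Appendix C. Now let $\alpha\to0$, with $T$, $s$, $m_v$ and $\varrho$ in fixed positive ranges. Then $\xi_*\to0$, $\bar c\to c$ and $B\to\infty$. Equation (4.7) becomes the second bound in (1.1), up to corrections that vanish in the limit, with

$$
A_\pm=(8\pi)^{1/3}v_w\,\frac{16a^2\kappa_+T^2}{s\,c^3\,\eta_\mp}\,.
\tag{4.9}
$$

Thus the exponent is exactly $2$ for all pinched potentials.

As an example, take a $\phi^6$ operator with $m_v=m_H=125$ GeV and $v_w=1$. We use the values $T=115$ GeV and $s=111$ of the weakest $\phi^6$ transition in [1], see Appendix D. Then $\hat S=5.4$ and $\eta_+=9.9$, and

$$
A_-\simeq3.3,\qquad A_+\simeq10.2 .
\tag{4.10}
$$

The weakest transitions of the three models in [1] have $RH/\alpha^2=8.4$, $9.6$ and $5.3$.

This also accounts for the mismatch with the thin-wall exponent in [1]. That calculation used a cubic barrier and a fixed quartic coupling, which is not a pinched potential. For pinched potentials the dimensionless action $\hat S$ stays finite as $\alpha\to0$. Lowering $\phi_c/T_c$ therefore does not lead to a thin-wall limit, and the exponent $5/4$ is never recovered.

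### 4.4 New physics that departs from the power law

The exponent is determined by the form of the potential near the origin. At fixed $s$ and bounded $T$, we obtain the following as $\alpha\to0$:

| Potentials | Bubble separation |
|---|---|
| Class $\mathcal C_1$ | $RH=O(\alpha^{5/4})$ |
| Class $\mathcal C_2$ | $RH=O(\alpha^{2})$ |
| Pinched | $RH/\alpha^2$ bounded above and below |
| Pure $\phi^{2j}$ operator, $j\ge4$, with a thermal mass | $RH=O(\alpha^{j-1})$ |

The second line follows from Result 2, since $\lambda=O(\alpha)$ and $\xi_0^2=O(\alpha)$. The third is Result 3. The first and last are proved in Appendices B.3 and C.3.

The exponent $5/4$ is that of the cubic barrier in [1], which belongs to $\mathcal C_1$. The last line shows that $RH/\alpha^2\to0$ for a pure $\phi^8$ operator in the thermal-mass approximation. Hence the two-sided law needs a condition on the shape of the potential, whereas an upper envelope holds throughout $\mathcal C_1$ and $\mathcal C_2$.

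### 4.5 Comparison with numerical data and gravitational-wave spectra

Appendix D compares Result 2 with eight points of [1], covering all three models and $0.003\lesssim\alpha\le0.1$. Every point lies on the allowed side of both envelopes. Its $\tilde\beta$ exceeds the $\mathcal C_2$ bound by a factor between $1.5$ and $2.5$, over a range in which $\tilde\beta$ itself changes by a factor of about $200$. At these points the curve of [1] thus runs close to the largest bubble separation that the class $\mathcal C_2$ permits.

The $\mathcal C_1$ bound is weaker. The data exceed it by a factor of about $4$ to $6$ for $\alpha\ge0.01$, and by up to $22$ at the weakest points. We have not shown that the flow equations of [1] preserve our classes, so these comparisons are consistency checks.

At fixed $\alpha$, $v_w$ and $T$, the sound-wave peak amplitude grows with $RH$, and the peak frequency falls with it [1, 2]. The envelope therefore caps the amplitude and sets a minimal peak frequency.

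It also refines the interpretation of a future signal. At one loop, additional light bosons of the form considered in Appendix A preserve both (2.1) and the class $\mathcal C_1$. A point beyond the $\mathcal C_1$ envelope could not be explained by such loops either. It would indicate a failure of one of our hypotheses, for example tunneling along a second field direction.

## 5 Conclusions and outlook

We have replaced a numerical observation in three models by inequalities for infinite-dimensional classes of Higgs potentials. A convexity property of $V/\phi^2$ bounds the Euclidean energy of the critical bubble. An exact sum rule turns this into an upper limit on the bubble separation at given strength. For pinched potentials the bound is two-sided, which yields the exponent $2$ and brackets the coefficient found in [1].

The results have limitations. They assume the leading semiclassical rate for one field with a canonical kinetic term, and the constants are not optimal. Beyond $\alpha\simeq0.16$ in $\mathcal C_1$ and $\alpha\simeq0.25$ in $\mathcal C_2$, the envelope no longer limits $RH$. The thermal cubic term of the gauge bosons, which the framework of [1] omits, belongs to $\mathcal C_1$. It is neither pinched nor in $\mathcal C_2$, so only the $\mathcal C_1$ bounds apply when it is included.

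A pointwise lower bound on $E$ would be a natural next step, since it could extend the two-sided result to cubic barriers. It would also be useful to know when the renormalization-group flow preserves the three classes.

## A Thermal functions and membership in the classes

**Thermal functions.** Consider one degree of freedom with mass $m$, energy $\varepsilon=\sqrt{p^2+m^2}$ and occupation number $n_\pm=(e^{\varepsilon/T}\mp1)^{-1}$. Upper signs refer to bosons. Its thermal free energy $V_T$ obeys

$$
\frac{\partial V_T}{\partial m^2}=\int\!\frac{d^3p}{(2\pi)^3}\,\frac{n_\pm}{2\varepsilon},\qquad
\frac{\partial^2V_T}{\partial T\,\partial m^2}=\frac1{2T^2}\int\!\frac{d^3p}{(2\pi)^3}\,n_\pm(1\pm n_\pm).
$$

Both expressions are positive and decrease with $m^2$. For $m^2=M^2+g^2\phi^2$, it follows that $V_T$ and $\partial_TV_T$ are increasing and concave in $\phi^2$.

Concavity of $V_T$ gives $m_v^2\le m_H^2$, since equality holds at $T=0$. Concavity of $\partial_TV_T$ makes $\ell/\xi^2$ non-increasing. Any further particle of this form only increases $\partial_TV$. Explicitly,

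$$
\ell(\xi)=\sum_iN_i\big[\sigma_i(0)-\sigma_i(g_i\xi)\big],\qquad
\sigma_i(y)=\frac{y^3}{2\pi^2}\sum_{l\ge1}\frac{(\pm1)^{l+1}}{l}K_3(ly).
\tag{A.1}
$$

For the top, $W$ and $Z$ we use $(N_i,g_i)=(12,0.703)$, $(6,0.327)$ and $(3,0.371)$. Then $\ell=0.317,\ 1.14,\ 2.22,\ 3.32,\ 4.32$ at $\xi=1,\dots,5$.

**Classes.** Taylor's formula gives

$$
\frac{V}{\phi^2}=\int_0^1(1-t)\,V''(t\phi)\,dt=\int_0^1W'(t\phi^2)\,dt .
$$

Hence $V^{(5)}\ge0$ implies membership in $\mathcal C_1$, and $W''''\ge0$ implies membership in $\mathcal C_2$. This covers the powers and the logarithm.

For the exponential, put $x=\phi^2$ and $b=2M_{\rm NP}^2$. The function $f=xe^{-b/x}$ has

$$
f''=b^2x^{-3}e^{-b/x},\qquad f'''=b^2(b-3x)\,x^{-5}e^{-b/x}.
$$

Both are positive for $x<b/3$, and so is $\partial_\phi^3f=12\phi f''+8\phi^3f'''$.

Up to quadratic and quartic counterterms, a bosonic loop contributes $-\frac{T}{12\pi}\sum_l(\Omega_l+g^2\phi^2)^{3/2}$. Here $\Omega_l\ge0$ is $M^2$ plus a squared Matsubara frequency. Since

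$$
-\partial_\phi^5(\Omega+g^2\phi^2)^{3/2}=45\,g^6\Omega^2\phi\,(\Omega+g^2\phi^2)^{-7/2}\ge0,
\tag{A.2}
$$

the loop lies in $\mathcal C_1$.

A fermion loop has the opposite sign, so $W''''>0$ and it lies in $\mathcal C_2$. For the top quark, summing (A.2) over the Matsubara frequencies gives $V^{(5)}\ge-315\,\zeta(3)g^6\phi/(4\pi^4T^2)$. Adding $\kappa\phi^6$ restores membership in $\mathcal C_1$ once $\kappa T^2\ge7\zeta(3)g^6/(64\pi^4)\simeq1.6\times10^{-4}$. The example in Section 4.3 has $\kappa T^2\simeq2.4\times10^{-3}$.

## B Maximum principle and envelope

### B.1 Proof of Result 1

Rescale $\phi$ and $r$ by $\phi_*$. This leaves (3.1) and $E$ unchanged and puts the minimum at $\phi=1$. Write $d=\Delta V$, $\mathcal M=m_*^2\phi_*^2$ and $V=\phi^2h(z)$, so that $h'''\ge0$.

The conditions at the minimum are $h(1)=-d$ and $h'(1)=2d/\nu$. Therefore

$$
h=-d-\frac{2d}{\nu}(1-z)+k(z)(1-z)^2,\qquad k(z)=\int_0^1(1-t)\,h''\big(1+t(z-1)\big)\,dt .
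\tag{B.1}
$$

The function $k$ is non-decreasing. Computing $V''(1)$ gives $\mathcal M=2\nu(\nu k(1)+\hat d)$, so $k(1)=k_*$. Metastability means $h(0)>0$, which is $k(0)>\hat d$. Hence

$$
\hat d<k(z)\le k_*\ \ (0\le z\le1),\qquad 0<\epsilon_*<\hat d,\qquad\mathcal M>2\nu(\nu+1)\hat d=n_\nu d .
\tag{B.2}
$$

For real $\epsilon$, let $F_\epsilon(\phi)$ be the right-hand side of (4.1) with $\epsilon_*$ replaced by $\epsilon$. Direct calculation gives

$$
U\equiv V+F_\epsilon=\phi^2(1-z)^2(k-\epsilon),\qquad F_\epsilon'=2\phi(1-z)\chi,
\tag{B.3}
$$

where

$$
\chi=(\hat d-\epsilon)(1-z)+(\hat d+\nu\epsilon)z .
$$

Along the bounce, consider the continuous function

$$
\Theta(r)=\frac{F_0(\phi)-E}{\phi^2(1-z)^2}.
$$

The claim (4.1) is $\Theta\ge\epsilon_*$. As $r\to\infty$ we have $E/\phi^2\to0$, so $\Theta\to\hat d>\epsilon_*$. If the claim fails, $\Theta$ therefore attains a minimum $\epsilon<\epsilon_*$ at some finite $r_0$.

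For this $\epsilon$, and with $u=-\phi'$, the function

$$
P=E-F_\epsilon(\phi)=\tfrac12u^2-U
$$

is non-positive and vanishes at $r_0$. By (B.2), $u^2=2U>0$ there. Thus $r_0>0$, and $P'(r_0)=0$ and $P''(r_0)\le0$.

From (3.4) we have $P'=u\,(F_\epsilon'-2u/r)$. At $r_0$ this gives $F_\epsilon'=2u/r>0$, and so $\chi>0$. Differentiating once more and using $u'=-V'-2u/r$, we find at $r_0$

$$
\begin{aligned}
P''&=-u^2F_\epsilon''+V'F_\epsilon'+\tfrac32F_\epsilon'^2
=\tfrac12F_\epsilon'^2\Big[1+2F_\epsilon'\,\frac{d}{d\phi}\frac{U}{F_\epsilon'^2}\Big]\\
&=\tfrac12F_\epsilon'^2\Big[1+\nu z(1-z)\Big(\frac{k'}{\chi}-\frac{2(\nu+1)\,\epsilon\,(k-\epsilon)}{\chi^2}\Big)\Big].
\end{aligned}
\tag{B.4}
$$

The last step uses $U/F_\epsilon'^2=(k-\epsilon)/4\chi^2$.

If $\epsilon\le0$, the bracket is at least $1$. If $0<\epsilon<\epsilon_*$, the inequality of arithmetic and geometric means gives

$$
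\chi^2\ge4(\hat d-\epsilon)(\hat d+\nu\epsilon)\,z(1-z).
$$

The bracket is then at least

$$
1-\frac{\nu(\nu+1)\,\epsilon\,(k_*-\epsilon)}{2(\hat d-\epsilon)(\hat d+\nu\epsilon)}
=\frac{2\hat d^{\,2}(1-\epsilon/\epsilon_*)+\nu(\nu-1)\epsilon^2}{2(\hat d-\epsilon)(\hat d+\nu\epsilon)}>0 .
$$

In both cases $P''(r_0)>0$, which is a contradiction. This proves (4.1).

We now derive (4.2). By (B.3), $F_0$ is increasing, so $E\le F_0(1)=d$. For the second entry, put $e=\epsilon_*/d$ and

$$
G=\max_{0\le w\le1}\Big(1+\frac{2w}{\nu}-ew^2\Big).
$$

Then $E\le G\,d\,\phi^2$, and it suffices to show that $G^2d/\mathcal M\le1/(n_\nu q_\nu^4)$.

*Case $\nu=1$.* Here $\mathcal M/d=6(e+3)/e$, and the required bound is $0.1728$.

- For $e\le1$, we have $G=3-e$ and $G^2d/\mathcal M=e(3-e)^2/[6(e+3)]$. The maximum is $0.1701\ldots$, at $e=(\sqrt{153}-9)/4$.
- For $e\ge1$, we have $G=1+1/e$ and $G^2d/\mathcal M=(e+1)^2/[6e(e+3)]\le1/6$.

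*Case $\nu=2$.* Here $\mathcal M/d=8(5e+4)/(3e)$ with $e<1$, and the required bound is $25/384=0.06510\ldots$

- For $e\le\frac12$, we have $G=2-e$ and $G^2d/\mathcal M=3e(2-e)^2/[8(5e+4)]$. The maximum is $0.06498\ldots$, at $e=(\sqrt{29}-3)/5$.
- For $\frac12\le e<1$, we have $G=1+1/(4e)$. The required inequality reduces to $(e-1)(19e-9)\le0$, which holds. ∎

There is little room to improve the constant in (4.2). For $\nu=1$ it implies $2S_3/N\le0.42\sqrt{\lambda_*\Delta V}$. For $V=\mu\phi^2-\phi^3+\phi^4$, the fit of [15], as quoted in [4], reads

$$
S_3\propto\frac{\delta^{3/2}\,(8.2938-5.5330\,\delta+0.8180\,\delta^2)}{(2-\delta)^2},\qquad\delta=8\mu .
$$

With $N=dS_3/d\mu$, it gives $2S_3/N\simeq0.32\sqrt{\lambda_*\Delta V}$ at $\delta=1.4$.

### B.2 Proof of Result 2

In the rescaled variables,

$$
V''-\frac{V'}{\phi}=\nu^2z^2h''+\nu(\nu+2)\,z\,h' .
$$

We evaluate this at $z=Z\equiv(v/\phi_*)^\nu\ge1$, where it equals $m_v^2\phi_*^2$. Since $h'''\ge0$, we have $h''(Z)\ge2k_*$ and $h'(Z)\ge2d/\nu+2k_*(Z-1)$. Using $k_*>\hat d$ in the last step,

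$$
m_H^2\phi_*^2\ \ge\ 2\nu Z\big[\nu k_*+\hat d+2(\nu+1)(Z-1)k_*\big]\ \ge\ Z(2Z-1)\,\mathcal M .
\tag{B.5}
$$

This says that $\lambda_*$ is at most the expression (4.3) evaluated at $\omega=\phi_*/v$. That expression increases with $\omega$. Moreover, (2.1) and (3.5) give $\ell(\xi_*)\le4a\alpha$, so $\phi_*/v\le\omega$. Hence $\lambda_*\le\lambda$.

Define $\xi_1$ by $\Delta V=\lambda\xi_1^4T^4/n_\nu$. Result 1 gives $\xi_1\le\xi_*$ and

$$
E\le\Delta V\,\min\Big\{1,\Big(\frac{\phi}{q_\nu\xi_1T}\Big)^2\Big\}.
$$

The two monotonicity properties of $\ell$ give

$$
\ell(\phi/T)\ge\ell(q_\nu\xi_1)\,\min\Big\{1,\Big(\frac{\phi}{q_\nu\xi_1T}\Big)^2\Big\}.
$$

Inserting both into (3.6) yields

$$
B\ge\frac{2n_\nu\,\ell(q_\nu\xi_1)}{\lambda\,\xi_1^4}\,.
\tag{B.6}
$$

Finally, $a\alpha\ge\lambda\xi_1^4/n_\nu+\ell(\xi_1)/4$, so $\xi_1\le\xi_0$. The right-hand side of (B.6) decreases with $\xi_1$, which proves (4.5). ∎

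### B.3 The exponent $5/4$ in $\mathcal C_1$

By (B.3) with $\epsilon=0$, we have $V\le k_*/16$ on $[0,\phi_*]$. Take a trial profile that equals $\phi_*$ for $r<L$ and falls linearly to zero over a width $w=Ld/k_*<L/3$. The shell has volume at most $64\pi L^2w/9$. Hence

$$
-\int V\ge\frac{8\pi}{9}L^3d,\qquad\int|\nabla\psi|^2\le\frac{64\pi}{9}\frac{L^2\phi_*^2}{w}.
$$

Equation (3.3) then gives $S_3\le9\,k_*^{3/2}\phi_*^3/d^2$.

By (B.5), $k_*\le m_H^2\phi_*^4/2v^2$. It follows that $\Delta V/T^4\le C\,\xi_*^{9/2}s^{-1/2}$, where $C=3\,(m_H^2/2v^2)^{3/4}$.

Result 1 also gives $E\le3\Delta V\phi^2/\phi_*^2$. Therefore

$$
B\ge\frac{2\,\ell(\xi_*)\,T^4}{3\Delta V}\ge\frac{2\sqrt s}{3C}\,\frac{\ell(\xi_*)}{\xi_*^{9/2}}\ge\frac{2\sqrt s}{3C}\,\frac{\ell(\xi_\alpha)}{\xi_\alpha^{9/2}} .
$$

The last expression scales as $\alpha^{-5/4}$ for $\alpha\to0$. ∎

## C Two-sided bound for pinched potentials

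Write $x=\phi^2$, $x_*=\phi_*^2$, $f=W/x$, $\mu=W'(0)>0$ and $b=-W''(0)/2$. The identities (3.2) become

$$
\int(W-xW')=S_3,\qquad\int(3W-xW')=0 .
\tag{C.1}
$$

We combine these with a Gagliardo–Nirenberg inequality, as was done for the pure cubic–quintic equation in [16].

### C.1 Lower bound on $\eta$

From $f''(x)=\int_0^1t^2W'''(tx)\,dt$ we have $2\kappa_-\le f''\le2\kappa_+$. Also $f(x_*)=-\Delta V/x_*$ and $f'(x_*)=\Delta V/x_*^2>0$. Hence, on $[0,x_*]$,

$$
W-xW'=-x^2f'\le2\kappa_+x^2(x_*-x)\le\tfrac12\kappa_+x_*^2\,x .
$$

The first identity in (C.1) now gives $\eta\ge2$. This step uses only $W'''\le6\kappa_+$ on $[0,x_*]$.

Expanding $f(0)>0$ about $x_*$ gives, under the same condition,

$$
\Delta V\le\tfrac12\kappa_+x_*^3 .
\tag{C.2}
$$

If in addition $V\in\mathcal C_2$, the bracket in (4.1) is at most

$$
\Delta V+\frac{\Delta V^2}{4\epsilon_*}=\frac3{16}k_*+\frac78\Delta V\le\frac58k_* .
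$$

Since $k_*=x_*^3f''(x_*)/2\le\kappa_+x_*^3$, equation (3.4) gives $\eta\ge16/5$.

### C.2 Upper bound on $\eta$

*Step 1: the mean field value.* Taylor's formula gives

$$
3W-xW'=2\mu x-bx^2+\frac12\int_0^x(x-y)(x-3y)\,W'''(y)\,dy .
$$

The kernel $(x-y)(x-3y)$ has integral zero, and its positive part has integral $4x^3/27$. The last term is therefore at least $-\frac49(\kappa_+-\kappa_-)x^3$.

The condition $0=W'(x_*)\ge\mu-2bx_*+3\kappa_-x_*^2$ gives $b\ge\frac32\kappa_-x_*$. On $[0,x_*]$ the last term is thus at least $-\frac8{27}(\varrho-1)\,bx^2$. The second identity in (C.1) then yields

$$
\bar x\equiv\frac1N\int\phi^4\ \ge\ \frac{27}{19+8\varrho}\,\frac{2\mu}{b}\,.
\tag{C.3}
$$

*Step 2: a trial bubble.* The polynomial $p(x)=\mu x-bx^2+\kappa_+x^3$ satisfies $p\ge W$ on $[0,x_*]$. It increases beyond $x_*$, because $p'(x_*)\ge W'(x_*)=0$, $p''(x_*)\ge W''(x_*)\ge0$ and $p'''>0$.

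For $\psi^2=\min\{Ae^{-r^2},x_*\}$ we therefore have $V(\psi)\le p(Ae^{-r^2})$. Also $\int|\nabla\psi|^2\le\frac32\pi^{3/2}A$. Equation (3.3) gives

$$
-\frac{\mu}{A^2}+\frac{b}{2^{3/2}A}-\frac{\kappa_+}{3\sqrt3}\le\frac{\pi^3}{16S_3^2}\,.
$$

Choosing $A=2^{5/2}\mu/b$, we obtain

$$
\frac{b^2}{2\mu}\le\Gamma\equiv\frac{16\kappa_+}{3\sqrt3}+\frac{\pi^3}{S_3^2},
\qquad\text{so}\qquad
\frac{2\mu}{b}\ge\frac b\Gamma\ge\frac{3\kappa_-x_*}{2\Gamma}\,.
\tag{C.4}
$$

*Step 3: the norm of the bubble.* The sharp Gagliardo–Nirenberg inequality [17] states that

$$
\int\phi^4\le\frac{4}{3\sqrt3\,\mathcal N}\,N^{1/2}\Big(\int|\nabla\phi|^2\Big)^{3/2}.
$$

With (3.2), it gives $N\le16S_3^3/(\mathcal N\bar x)^2$. Inserting (C.3) and (C.4) gives $\eta\le\eta_+$.

### C.3 Translation to the GW parameters

On the bounce, $\bar c\,\phi^2\le T^2\ell(\phi/T)\le c\,\phi^2$. Equation (3.6) therefore gives

$$
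\frac{\bar c\,\eta}{\kappa_+T^2\xi_*^4}\le B\le\frac{c\,\eta}{\kappa_+T^2\xi_*^4}\,.
\tag{C.5}
$$

Equations (3.5) and (C.2) give

$$
\bar c\,\xi_*^2\le4a\alpha\le\xi_*^2\,\big(c+2\kappa_+T^2\xi_*^4\big).
$$

We multiply the square of this chain by (C.5). On the upper side we use $\kappa_+T^2\xi_*^4\le c\,\eta_+/B$. The result is (4.7).

Next, $W''(x_*)=2f'(x_*)+x_*f''(x_*)$ lies between $2\kappa_-x_*$ and $3\kappa_+x_*$, by (C.2). Integrating $W'''$ from $x_*$ to $v^2$ gives

$$
\kappa_-(6v^2-4x_*)\le W''(v^2)\le\kappa_+(6v^2-3x_*),
$$

which implies (4.8). This completes the proof of Result 3. ∎

Finally, consider

$$
V=\tfrac12(cT^2-\mu_0^2)\,\phi^2-b\,\phi^4+\kappa_j\phi^{2j},\qquad j\ge4,
$$

at fixed $v$ and $m_H$. Here $\ell=c\,\xi^2$, and weak transitions arise for small $b>0$. Since $W''(x_*)\ge0$,

$$
j(j-1)\,\kappa_j\,\big(v^{2j-4}-x_*^{\,j-2}\big)\le\frac{m_H^2}{4v^2}.
$$

So $\kappa_j$ stays bounded as $\alpha\to0$. On $[0,x_*]$ we may take $\kappa_+=\binom j3\kappa_jx_*^{\,j-3}=O(\alpha^{j-3})$. The lower bound in (4.7) needs nothing more, and it gives $1/B=O(\alpha^{j-1})$.

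## D Result table

The columns $\alpha$, $T_p$ and $\tilde\beta$ are taken from the tables of [1]. We infer $s$ from their $T_p$, $H$ and $\tilde\beta$ through the percolation condition

$$
8\pi\,T^4\Big(\frac{s}{2\pi}\Big)^{3/2}e^{-s}=0.34\,\beta^4 .
$$

The lower limits $\tilde\beta_{\min}=s(B_\nu-1)$ are evaluations of (4.3)–(4.5) with (A.1) and the smallest allowed $\omega$. They are rounded to two digits and involve no numerical solution of the bounce equation.

| Model | $\alpha$ | $T_p$/GeV | $s$ | $\tilde\beta$ in [1] | $\xi_0$ ($\mathcal C_2$) | $\tilde\beta_{\min}$ ($\mathcal C_2$) | $\xi_0$ ($\mathcal C_1$) | $\tilde\beta_{\min}$ ($\mathcal C_1$) |
|---|---|---|---|---|---|---|---|---|
| $\phi^6$ | 0.00274 | 115 | 111 | 46400 | 1.09 | 28000 | 1.01 | 3200 |
| $\phi^6$ | 0.0110 | 93.2 | 122 | 4260 | 1.96 | 1900 | 1.71 | 770 |
| $\phi^6$ | 0.0365 | 72.6 | 129 | 917 | 2.90 | 470 | 2.52 | 240 |
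| $\phi^6$ | 0.0846 | 58.7 | 133 | 394 | 3.78 | 190 | 3.23 | 79 |
| log | 0.00286 | 116 | 112 | 37400 | 1.12 | 25000 | 1.03 | 3100 |
| log | 0.100 | 56.8 | 134 | 313 | 3.98 | 150 | 3.39 | 56 |
| exp | 0.00292 | 109 | 110 | 65200 | 1.13 | 27000 | 1.04 | 3000 |
| exp | 0.0703 | 60.5 | 131 | 573 | 3.57 | 230 | 3.06 | 110 |

The logarithmic deformation itself is not in $\mathcal C_2$. Its $\mathcal C_2$ entries are shown for comparison only.
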